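\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title{The full-twist inequality for $\nu^+$ from a single 2-handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CPb}{\overline{\mathbb{C}P^2}}

\begin{document}

\begin{abstract}
Sato bounded $\nu^+(J\#(-K))$ from above and below when the knot $J$ comes from $K$ by a positive full-twist. We give a short proof of his theorem. The 2-handle that performs the twist is negative definite when it is attached to $(+1)$-surgery, and positive definite when it is attached to $(-1)$-surgery and the linking number is at least two. One computation with these two signs gives the two bounds. It uses no rational homology ball and no enumeration of Spin$^c$ structures, and it treats odd, even and zero linking numbers together.
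\end{abstract}

\maketitle

\section{Introduction}

\subsection{The full-twist inequality}

Heegaard Floer homology assigns to a knot $K\subset S^3$ a non-increasing sequence of non-negative integers $V_0(K),V_1(K),\dots$. The index at which it first vanishes is the concordance invariant $\nu^+(K)$ of Hom and Wu \cite{hom-wu}. The purpose of this note is to simplify the proof of Sato's theorem on the behavior of $\nu^+$ under twisting.

Take a disk $D\subset S^3$ transverse to $K$, with boundary disjoint from $K$, and orient it so that $n=\lk(K,\partial D)\geq 0$. Surgery on $\partial D$ with coefficient $-1$ gives back $S^3$ and carries $K$ to a knot $J$. In the terminology of \cite{sato}, $J$ is obtained from $K$ by a \emph{positive full-twist with $n$-linking}. We write $-K$ for the mirror image of $K$ with its orientation reversed.

\begin{thm}[{Sato \cite[Theorem 1.1]{sato}}]
\label{thm1}
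Let $J$ be obtained from $K$ by a positive full-twist with $n$-linking. Then $\nu^+(J\#(-K))=0$ for $n=0$, while for $n\geq 1$
$$
\frac{(n-1)(n-2)}{2}\leq \nu^+(J\#(-K))\leq \frac{n(n-1)}{2}.
$$
\end{thm}

Sato combines this with the subadditivity of $\nu^+$ \cite{BCG} to compare $J$ and $K$ themselves. As a by-product, our argument gives that comparison without subadditivity.

\begin{thm}[{Sato \cite[Theorem 1.2]{sato}}]
\label{thm2}
In the same situation, $\nu^+(J)\leq \frac{n(n-1)}{2}+\nu^+(K)$. For $n\geq 1$ one also has $\nu^+(J)\geq \frac{(n-1)(n-2)}{2}-\nu^+(-K)$.
\end{thm}

\subsection{Earlier proofs}

The proof in \cite{sato} constructs a disk for $J\#(-K)$ in punctured $\CPb$. For $n>0$ the exterior of this disk is a rational homology ball bounded by $n^2$-surgery on the knot. At least $n$ Spin$^c$ structures extend over the ball, and they are located by deciding which correction terms of $L(n^2,1)$ are even integers, separately for odd and even $n$. The case $n=0$ is quoted from \cite{sato-definite}. Sato remarks that one could also find these Spin$^c$ structures by restriction from $\CPb$, and we adopt the idea of choosing them on an ambient 4-manifold.

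The other proofs of the two-sided bound known to us also use a rational homology ball, and so require $n>0$. Aceto and Golla \cite[Theorem 5.1]{aceto-golla} had obtained the same bounds for every knot whose $n^2$-surgery bounds such a ball, by a computation of the kind that Borodzik and Livingston \cite{BL-cuspidal} made for cuspidal curves. Allen and Livingston \cite[Section 8]{allen-livingston} give a short account when $K$ is the unknot. In that setting they also consider the slope $n^2+1$ \cite[Section 2]{allen-livingston}, which is one of the two slopes used below.

Upper bounds from negative definite manifolds are a standard technique; see \cite{greene, BL-semigroups, BCG}, and \cite{zemke, ballinger-dunkerley} for the analogous one-sided bounds on $\Upsilon$. Our contribution is the observation that, after one change of sign, the same computation gives the lower bound. The rational homology ball and all the work attached to it can then be dropped.

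\subsection{The idea of the proof: two framings}

Since $J\#(-K)$ is a twist of the slice knot $K\#(-K)$, we may suppose that $K$ is slice. Give it the framing $\eps=\pm1$. The resulting homology sphere has correction term zero, and the 2-handle along $\partial D$ is a definite cobordism from it to $(n^2+\eps)$-surgery on $J$. The Ozsv\'ath--Szab\'o inequality for this cobordism reads as follows.

\begin{prop}
\label{prop main}
Let $J$ be obtained from a slice knot $K$ by a positive full-twist with $n$-linking. Let $\eps=\pm1$, let $c$ be an odd integer, and put $k=n(n-c)/2$. If $k\geq 0$ and $nc+\eps>0$, then
$$
\eps\,\bigl(c^2-1-8V_k(J)\bigr)\geq 0.
$$
\end{prop}

Theorem \ref{thm1} consists of the cases $(\eps,c)=(1,1)$ and $(\eps,c)=(-1,3)$. The value $c=3$ plays the role that the canonical class of $\mathbb{C}P^2$ plays in the proof of the Thom conjecture in \cite[Section 9.4]{OS-graded}.

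\section{Preliminaries}

This section states the two general results from Heegaard Floer theory on which the proof rests. All manifolds are smooth, compact and oriented. For $\eps=\pm1$, the symbol $\eps M$ stands for $M$ or $-M$ according to the sign, and likewise for knots. If $\s$ is a Spin$^c$ structure on a 4-manifold containing a rational homology sphere $Y$, we abbreviate the correction term $d(Y,\s|_Y)$ to $d(Y,\s)$.

\subsection{Correction terms}

The correction term changes sign under orientation reversal and is additive under connected sum \cite[Section 4]{OS-graded}.

\begin{prop}[{\cite[Theorem 9.6]{OS-graded}}]
\label{prop OS}
Let $W$ be a negative definite cobordism from $Y_0$ to $Y_1$, where $Y_0$ and $Y_1$ are rational homology spheres and $b_1(W)=0$. Every Spin$^c$ structure $\s$ on $W$ satisfies
$$
4d(Y_1,\s)-4d(Y_0,\s)-c_1(\s)^2\geq b_2(W).
$$
\end{prop}

The cited theorem is stated for connected boundary. The form above follows by removing a neighborhood of an arc that joins $Y_0$ to $Y_1$.

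\subsection{The $V_k$-sequence and knot traces}

The $V_k$ are concordance invariants which vanish for slice knots. They satisfy $V_k\geq V_{k+1}\geq 0$, and $\nu^+=\min\{k\geq0\mid V_k=0\}$; see \cite{ni-wu, hom-wu}.

Let $X_r(K)$ be the result of attaching an $r$-framed 2-handle to $B^4$ along $K$, so that $\partial X_r(K)=S^3_r(K)$. Let $x$ be a generator of $H_2(X_r(K);\mathbb{Z})$. For $r>0$ we use the usual labeling of Spin$^c$ structures on $S^3_r(K)$ \cite{OS-integer}: a structure $\s$ on $X_r(K)$ restricts to the one labeled $i$ when $\langle c_1(\s),x\rangle+r\equiv 2i \pmod{2r}$. The next statement is the formula of Ni and Wu, with the lens space term from \cite[Proposition 4.8]{OS-graded} written out.

\begin{prop}[{\cite[Proposition 1.6]{ni-wu}}]
\label{prop NW}
For $0\leq i<r$,
$$
4d(S^3_r(K),i)=\frac{(r-2i)^2}{r}-1-8V_{\min\{i,\,r-i\}}(K).
$$
\end{prop}

We will use it in the following form.

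\begin{cor}
\label{cor NW}
Let $r$ be a non-zero integer with sign $\eps$. If $\s$ is a Spin$^c$ structure on $X_r(K)$ such that $|\langle c_1(\s),x\rangle|=|r|-2k$ with $k\geq0$, then
$$
4d(S^3_r(K),\s)=c_1(\s)^2-\eps-8\eps V_k(\eps K).
$$
\end{cor}

\begin{proof}
For $r>0$ the label is $\pm k$ modulo $r$, with $k\leq r/2$, and $c_1(\s)^2=(r-2k)^2/r$. For $r<0$ use $X_r(K)=-X_{-r}(-K)$.
\end{proof}

In particular, $d(S^3_{\pm1}(K))=0$ when $K$ is slice.

\section{Proof of Proposition \ref{prop main}}

The only geometric step is the blow-down that defines the twist. We record it first.

\begin{lem}
\label{lem handle}
Let $J$ be obtained from any knot $K$ by a positive full-twist with $n$-linking along $D$. Let $r$ be a non-zero integer with sign $\eps$ such that $p=r+n^2>0$. Let $W$ be the cobordism given by a $(-1)$-framed 2-handle along $\partial D\subset S^3_r(K)$. Then
\begin{equation}
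\label{eq Z}
Z:=X_r(K)\cup W\;\cong\; X_p(J)\,\#\,\CPb,
\end{equation}
and $\eps W$ is negative definite with $b_1=0$ and $b_2=1$. If $x,e$ is the basis of $H_2(Z;\mathbb{Z})$ given by the handles along $K$ and $\partial D$, then $x+ne$ generates $H_2(X_p(J);\mathbb{Z})$.
\end{lem}

\begin{proof}
We have $x\cdot x=r$, $x\cdot e=n$ and $e\cdot e=-1$. Blowing down the $(-1)$-framed unknot $\partial D$ turns $K$ into $J$ and raises its framing by $n^2$ \cite[Section 5.1]{gompf-stipsicz}. This gives \eqref{eq Z}, with $e$ as the exceptional class. The orthogonal complement of $e$ is generated by $x+ne$.

Since $W$ is a single 2-handle on a rational homology sphere, $b_1(W)=0$ and $b_2(W)=1$. The right side of \eqref{eq Z} has signature $0$ and $X_r(K)$ has signature $\eps$. Hence $W$ has signature $-\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop main}]
Apply Lemma \ref{lem handle} with $r=\eps$. This is allowed because $p=n^2+\eps=2k+(nc+\eps)>0$. As $x\cdot x$ and $e\cdot e$ are odd, there is a Spin$^c$ structure $\s$ on $Z$ with
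\begin{equation}
\label{eq s}
\langle c_1(\s),x\rangle=\eps,\qquad \langle c_1(\s),e\rangle=c.
\end{equation}
Computing $c_1(\s)^2$ on the two sides of \eqref{eq Z}, we get
$$
\eps+c_1(\s|_W)^2=c_1(\s|_{X_p(J)})^2-c^2.
$$
Moreover $\langle c_1(\s),x+ne\rangle=\eps+nc=p-2k>0$. Corollary \ref{cor NW} therefore gives
$$
4d(S^3_p(J),\s)-c_1(\s|_W)^2=\eps+c^2-1-8V_k(J).
$$
Multiply this equation by $\eps$. Since $d(S^3_\eps(K))=0$, Proposition \ref{prop OS} for $\eps W$ says that the left side is then at least $1$. The right side is $1+\eps\,(c^2-1-8V_k(J))$, and the proposition follows.
\end{proof}

\section{Proof of the full-twist inequalities}

It remains to choose $\eps$ and $c$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Form the slice knot $K\#(-K)$ by tying $-K$ into $K$ inside a small ball disjoint from $D$. The twist along $D$ still has $n$-linking, and it produces $L=J\#(-K)$. So Proposition \ref{prop main} applies to $L$.

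For every $n\geq0$, the choice $(\eps,c)=(1,1)$ gives $V_{n(n-1)/2}(L)\leq0$. Thus $\nu^+(L)\leq n(n-1)/2$. This is the upper bound, and it includes the assertion for $n=0$.

For $n=1,2$ the lower bound is $0$. For $n\geq3$, the choice $(\eps,c)=(-1,3)$ gives $V_{n(n-3)/2}(L)\geq1$. The $V_k$ are non-increasing, so
\[
\nu^+(L)\geq\frac{n(n-3)}{2}+1=\frac{(n-1)(n-2)}{2}.\qedhere
\]
\end{proof}

\begin{remark}
For $n\geq2$ and odd $c$ with $1\leq c\leq n$, both signs are allowed in Proposition \ref{prop main}. Hence $V_{n(n-c)/2}(J\#(-K))=(c^2-1)/8$. These are all the values that \cite{sato} extracts from the rational homology ball for this knot.
\end{remark}

The main theorem is now proved. For Theorem \ref{thm2} we attach the same handle to $K$ itself, with a different framing.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(\eps,c)$ be $(1,1)$ for the upper bound and $(-1,3)$ for the lower bound. Put
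$$
m=\nu^+(\eps K),\qquad r=\eps(2m+1),\qquad k=\frac{n(n-c)}{2}+\eps m.
$$
The two claims are $\nu^+(J)\leq k$ and $\nu^+(J)\geq k+1$ respectively. The second is trivial when $k<0$, so we may assume $k\geq0$. In both cases $nc+\eps>0$, and so $p=r+n^2=2k+(nc+\eps)>0$.

Take $Z$ from Lemma \ref{lem handle} and $\s$ as in \eqref{eq s}. We have $|\langle c_1(\s),x\rangle|=|r|-2m$ and $V_m(\eps K)=0$, while $\langle c_1(\s),x+ne\rangle=p-2k$. Corollary \ref{cor NW} and \eqref{eq Z} give
\begin{align*}
4d(S^3_p(J),\s)&=c_1(\s|_{X_p(J)})^2-1-8V_k(J),\\
4d(S^3_r(K),\s)&=c_1(\s|_{X_r(K)})^2-\eps,\\
c_1(\s|_W)^2&=c_1(\s|_{X_p(J)})^2-c^2-c_1(\s|_{X_r(K)})^2.
\end{align*}
Proposition \ref{prop OS} for $\eps W$ again becomes $\eps\,(c^2-1-8V_k(J))\geq0$. So $V_k(J)=0$ in the first case and $V_k(J)\geq1$ in the second, as required.
\end{proof}

\end{document}
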